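\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title[On probabilistic identities in analytic groups]{On probabilistic identities in analytic groups: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 20P05; Secondary 20E18, 22E20}

\begin{document}

\begin{abstract}
Kionke, Otmen, Toti, Vannacci and Weigel proved that in a $\sigma$-compact analytic group over a non-archimedean local field every probabilistic identity is an open coset identity. We give a short proof, valid in every characteristic. It combines the translation invariance of Haar measure with an explicit sequence which detects every non-zero convergent power series. It needs no Weierstra\ss{} preparation, no Fubini theorem and no description of Haar measure in coordinates.
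\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}
This note concerns the passage from a group law that holds with positive probability to a law that holds on cosets. Let $G$ be a locally compact group and let $w$ be a non-trivial word in $r$ letters. The word $w$ is a \emph{probabilistic identity} for $G$ when the solutions of $w=1$ form a subset of $G^r$ of positive Haar measure. It is an \emph{open coset identity} when the solutions include a product $g_1N\times\dots\times g_rN$ of cosets of an open subgroup $N$. Since non-empty open sets have positive measure, the second property implies the first.

For profinite groups and $w=x^n$, the converse was conjectured by L\'evai and Pyber \cite{LP00}. Larsen and Shalev \cite{LS16} established the converse for arbitrary words in finitely generated linear groups, with probabilities taken in the profinite completion. Kionke, Otmen, Toti, Vannacci and Weigel \cite[Thm.~A]{KOTVW} then obtained it for $\sigma$-compact analytic groups over a non-archimedean local field $K$. Their theorem is the starting point of the probabilistic Tits alternatives in \cite{KOTVW}, which are motivated by conjectures of Shalev \cite{Sh00}.

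The proof in \cite{KOTVW} has two parts. First, the zeros of a non-zero convergent power series are shown to be negligible in $K^m$. This is done by a change of coordinates, the Weierstra\ss{} Preparation Theorem and Fubini's theorem. Second, the conclusion is carried over to the group, which relies on Haar measure being the measure of a differential form.

The first part has several earlier treatments. The closest is a concise proof by Yasuda \cite[Lemma~3.1]{Ya17}, again by preparation and Fubini; for characteristic zero he refers to Igusa \cite[Lemma~8.3.1]{Ig00}. Over the reals one can slice by lines and apply Fubini's theorem \cite[Prop.~B.1]{Ar07}, or apply the implicit function theorem to suitable derivatives \cite{Mi15}. All these arguments concern the standard measure on affine space, so the second part is still needed when they are applied to a group.

\subsection{Main results}
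We reprove the theorem of \cite{KOTVW} in its full generality by an argument that needs neither part.

\begin{thmABC}[{\cite[Thm.~A]{KOTVW}}]\label{thm:A}
Suppose that $G$ is a $\sigma$-compact analytic group over a non-archimedean local field $K$ of any characteristic. Then every probabilistic identity for $G$ is an open coset identity.
\end{thmABC}

The idea is the following. Let $\pi$ be a uniformiser of $K$. A convergent power series in $m$ variables that vanishes at infinitely many of the points
\[
 (\pi^{k},\pi^{k^2},\dots,\pi^{k^m}),\qquad k=1,2,\dots,
\]
must be zero. Read in a chart at the identity, these points form a sequence $h_k\to 1$ in $G^r$. A set of solutions of positive measure contains $h_kg$ for some fixed $g$ and infinitely many $k$. Hence $w=1$ holds on a neighbourhood of $g$. Because the translations are those of the group itself, no measure on $K^m$ ever appears.

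The same argument gives a more precise statement, which also covers words with parameters.

\begin{thmABC}\label{thm:B}
Let $f$ be an analytic map from a $\sigma$-compact $K$-analytic group to a $K$-analytic manifold. Then the boundary of each fibre of $f$ has Haar measure zero.
\end{thmABC}

Both theorems extend to analytic groups over pro-$p$ domains such as $\mathbb Z_p[\![t]\!]$; see Remark~\ref{rem:domains}.

The two ingredients are classical in spirit, and the contribution of this note is their combination. The points above are a variant of Kronecker's substitution. The fact that a set of positive measure contains a translate of a subsequence of any given null sequence goes back, on the real line, to Kestelman \cite{Ke47} and to Borwein and Ditor \cite{BD78}; we include the proof of the version we need. Intersections of finitely many translates of a set of positive measure have been applied to particular probabilistic identities by Soleimani Malekan, Abdollahi and Ebrahimi \cite{SAE20} and by Abdollahi and Soleimani Malekan \cite{AS21}.

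\subsection*{Notational conventions}
Throughout, $K$ is a non-archimedean local field with absolute value $|\cdot|$ and uniformiser $\pi$, so that $0<|\pi|<1$. Topological groups are Hausdorff.

\section{Preliminaries}

We fix the definitions and list the standard facts on which the proof depends.

\subsection{Probabilistic identities}
Let $G$ be a $\sigma$-compact locally compact group. A word $w$ in $r$ letters induces a continuous map $w_G\colon G^r\to G$, and its set of solutions $X(G,w)=w_G^{-1}(1)$ is closed.

\begin{definition}
A non-trivial word $w$ is a \emph{probabilistic identity} for $G$ if $\mu(X(G,w))>0$, where $\mu$ is a left Haar measure on $G^r$.
\end{definition}

Left and right Haar measures have the same null sets, so the choice of side is immaterial. We use only that $\mu$ is a left-invariant Borel measure which is finite on compact sets.

\subsection{\texorpdfstring{$K$}{K}-analytic groups}
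Our terminology is that of \cite[Part~II]{Ser65}. A series $F=\sum_\beta c_\beta X^\beta\in K[\![X_1,\dots,X_m]\!]$ is \emph{convergent} if
\[
 \sum_\beta |c_\beta|\,\rho^{\beta_1+\dots+\beta_m}<\infty
\]
for some $\rho>0$. It then defines a bounded function on the polydisc $\max_i|x_i|\le\rho$. In particular, every series with coefficients in the ring of integers of $K$ is convergent. A map between $K$-analytic manifolds is \emph{analytic} if it is continuous and is given in charts, near each point, by convergent series. Composites of analytic maps are analytic.

A \emph{$K$-analytic group} is a topological group with the structure of a $K$-analytic manifold for which multiplication and inversion are analytic. If $G$ is such a group, then so is $G^r$, and all translations and word maps are analytic. Being locally homeomorphic to some $K^n$, the group $G$ is locally compact and totally disconnected. The following result therefore applies to it; it serves only to turn an open set into a product of cosets.

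\begin{thm}[{van Dantzig; see \cite[Thm.~7.7]{HR}}]\label{thm:vD}
In a totally disconnected locally compact group, every neighbourhood of the identity contains a compact open subgroup.
\end{thm}

\section{Fibres of analytic maps on \texorpdfstring{$K$}{K}-analytic groups}

This section contains the whole proof. We start with the sequence that detects non-zero series. For $k\ge1$ put
\[
 v_k=(\pi^{k},\pi^{k^2},\dots,\pi^{k^m})\in K^m .
\]
Since $v_k\to0$, any convergent series can be evaluated at $v_k$ for large $k$.

\begin{lemma}\label{lem:test}
Let $F\in K[\![X_1,\dots,X_m]\!]$ be convergent and non-zero. Then there is $c\ge0$ such that $|F(v_k)|\ge|\pi|^{ck^m}$ for all large $k$. In particular, $F(v_k)=0$ for only finitely many $k$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ the series is a non-zero constant and the claim is clear. For $m\ge1$, factor out the largest power of $X_m$ dividing $F$ and write
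\[
 F=X_m^a\,(F_0+X_mF_1),\qquad 0\ne F_0\in K[\![X_1,\dots,X_{m-1}]\!].
\]
The series $F_0$ and $F_1$ are convergent, as their coefficients are those of $F$ with shifted indices. So for large $k$ we have $|F_1(v_k)|\le B$ for some constant $B$ and, by induction, $|F_0(v_k)|\ge|\pi|^{ck^{m-1}}$ for some $c\ge0$. Since $k^m-ck^{m-1}\to\infty$, it follows that
\[
 |\pi^{k^m}F_1(v_k)|\le B|\pi|^{k^m}<|\pi|^{ck^{m-1}}\le|F_0(v_k)|
\]
for large $k$. The ultrametric inequality now gives
\[
 |F(v_k)|=|\pi|^{ak^m}|F_0(v_k)|\ge|\pi|^{(a+c)k^m}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:interior}
Let $H$ be a $K$-analytic group with left Haar measure $\mu$, and let $S=f^{-1}(y)$ be a fibre of an analytic map $f\colon H\to M$. Then every compact set $C\subseteq S$ with $\mu(C)>0$ contains an interior point of $S$.
\end{proposition}

\begin{proof}
Choose a chart $\phi$ of $H$ at $1$, with values in $K^m$, and a chart $\psi$ of $M$ at $y$, such that $\phi(1)=0$ and $\psi(y)=0$. For large $k$ put $h_k=\phi^{-1}(v_k)$, so that $h_k\to1$.

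\medskip

\emph{Step 1: there is $g\in C$ with $h_kg\in C$ for infinitely many $k$.}
The set $D$ consisting of $1$ and the elements $h_k^{-1}$ is compact, hence so is $DC$. The Borel sets
\[
 E_n=\bigcup_{k\ge n}h_k^{-1}C\subseteq DC
\]
decrease with $n$ and satisfy $\mu(C)\le\mu(E_n)\le\mu(DC)<\infty$. Their intersection thus has measure at least $\mu(C)>0$, and so contains a point $g$. This means that $h_kg\in C$ for infinitely many $k$. As $h_kg\to g$ and $C$ is closed, we have $g\in C$.

\medskip

\emph{Step 2: $g$ is an interior point of $S$.}
Since $f(g)=y$, the map
\[
 v\longmapsto\psi\bigl(f(\phi^{-1}(v)\,g)\bigr)
\]
is defined and analytic near $0\in K^m$. Its coordinates are given near $0$ by convergent series, and by Step~1 these vanish at $v_k$ for infinitely many $k$. By Lemma~\ref{lem:test} they are all zero. Hence $f(hg)=y$ for every $h$ in a neighbourhood of $1$.
\end{proof}

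\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $w$ be a probabilistic identity in $r$ letters. The closed set $X(G,w)\subseteq G^r$ is a countable union of compact sets, one of which must have positive measure. By Proposition~\ref{prop:interior}, applied to $w_G\colon G^r\to G$, the set $X(G,w)$ has an interior point $(g_1,\dots,g_r)$. Theorem~\ref{thm:vD} then provides an open subgroup $N$ of $G$ with $g_1N\times\dots\times g_rN\subseteq X(G,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A fibre $S$ is closed. Its boundary is therefore a closed subset of $S$, hence a countable union of compact subsets of $S$. None of these contains an interior point of $S$, so each has measure zero by Proposition~\ref{prop:interior}.
\end{proof}

We close with two remarks on the scope of the argument.

\begin{remark}
A word $w$ with parameters in $G$ also defines an analytic map $G^r\to G$. By Theorems~\ref{thm:B} and~\ref{thm:vD}, almost every solution of $w=1$ lies in a product of cosets of an open subgroup on which $w=1$ holds identically.
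\end{remark}

\begin{remark}\label{rem:domains}
Let $\Lambda$ be a pro-$p$ domain, that is, an infinite complete Noetherian local domain whose residue field is finite of characteristic $p$. Consider manifolds and groups modelled on open subsets of $\Lambda^m$, where a map is called analytic if it is locally given by power series with coefficients in $\Lambda$ (cf.\ \cite[Ch.~13]{DDMS}). Such groups are again locally compact and totally disconnected.

Fix a non-zero element $\pi$ of the maximal ideal. Then $\bigcap_j\pi^j\Lambda=0$, so we may put $|x|=2^{-j}$ for $x\in\pi^j\Lambda\smallsetminus\pi^{j+1}\Lambda$, and $|0|=0$. This function is bounded by $1$, vanishes only at $0$, and satisfies $|x\pm x'|\le\max(|x|,|x'|)$. As $\Lambda$ is a domain, it also satisfies $|\pi x|=|\pi|\,|x|$, with $|\pi|=1/2$. The proof of Lemma~\ref{lem:test} uses nothing more, so the lemma holds for all non-zero $F\in\Lambda[\![X_1,\dots,X_m]\!]$. Moreover, $v_k\to0$ in $\Lambda^m$. The remaining proofs apply word for word, and Theorems~\ref{thm:A} and~\ref{thm:B} hold for $\sigma$-compact $\Lambda$-analytic groups.
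\end{remark}

\end{document}
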